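\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Sp}{\mathcal{S}_p}
\newcommand{\Jq}{\mathcal{J}_q}
\newcommand{\Gp}{\mathcal{G}_p}
\newcommand{\Cb}{C_{\rm b}}

\title{Gibbs measures with unbounded spins and unbounded interactions:
a proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider real spins on $\Zd$ whose nearest-neighbor couplings $J$ lie in a
weighted $\ell^q$ space and may thus be unbounded. Kondratiev, Kozitsky and
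Pasurek proved that the tempered Gibbs measures of this model form a non-empty
weakly compact set and satisfy a common exponential moment estimate. We give a
short proof of their theorem, under the same hypotheses and with explicit
constants. The estimate follows from the one-site DLR equations and one use of
the convexity of the exponential function, directly in infinite volume. No
system of moment inequalities is solved and no limit is taken to obtain it. We
also deduce their theorems on measurable selections, empirical distributions
and metastates.
\end{abstract}

\section{Introduction}

For a Polish space $Y$, we write $\Cb(Y)$ for the bounded continuous real
functions on $Y$, and $\cP(Y)$ for the Borel probability measures on $Y$ with
the weak topology. The integral of $f$ against $\mu$ is denoted by $\mu(f)$.

A Gibbs random field is prescribed by its conditional distributions in finite
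volumes. When the spins are unbounded, its construction rests on a moment bound
that is uniform in the volume. Such bounds have been obtained from
superstability \cite{Ru,LeP}, from one-site estimates in the spirit of
Dobrushin's criterion \cite{Do,BH}, and from integration by parts \cite{AKRT},
which needs smooth single-spin densities. Recently, Panagiotis and Veitch
bounded the densities of the marginals by comparing the cluster of large spins
with a branching process. Their result \cite[Theorem 1.1]{PV} holds on general
graphs, under a hypothesis which implies $\sup_x\sum_y|J_{xy}|<\infty$.

Kondratiev, Kozitsky and Pasurek \cite{KKP} treated the interaction
$J_{xy}\sigma(x)\sigma(y)$ on $\Zd$ with unbounded couplings and possibly
singular single-spin measures. They took $J$ in a weighted space $\Jq$ and
studied the set $\Gp(J)$ of Gibbs measures carried by a weighted space $\Sp$ of
configurations. Their main theorem \cite[Theorem 3.1]{KKP} says that
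\begin{itemize}
\item[(a)] $\Gp(J)$ is non-empty and compact, and each of its elements
satisfies
$\log\mu(e^{\lambda\|\sigma\|_p^p})\le
\Upsilon_1(\lambda)+\Upsilon_2(\lambda)\|J\|_q^q$ for all $\lambda>0$
(Theorem \ref{T1} below).
\end{itemize}
Their method comes from \cite{KP,P} and is also used in \cite{KKP1,DKKP}. It
starts from a bound for the one-site conditional distribution $\pi_x$,
\begin{equation}\label{old}
\pi_x\big(e^{a|\sigma(x)|^p}\big)\le Ce^{2b_x},
\end{equation}
where $b_x$ involves the couplings at $x$ and the spins next to $x$.
Integrating (\ref{old}) bounds an unknown moment at $x$ by unknown moments at
the neighbors of $x$. Most of the work then goes into solving these coupled
inequalities in a finite volume and carrying the result over to infinite
volume.

The aim of this paper is to show that this work can be omitted. Since $b_x$
does not depend on $\sigma(x)$, we may divide by $e^{2b_x}$ \emph{before}
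integrating. For every Gibbs measure $\mu$ this gives
\[
\mu(e^{F_x})\le C,\qquad F_x=a|\sigma(x)|^p-2b_x,
\]
with nothing unknown on the right. By convexity, the same bound holds for a
weighted average of the functions $F_x$. For large $a$, this average is at least
$\lambda\|\sigma\|_p^p-2\|J\|_q^q$ at every tempered configuration, and the
estimate in (a) follows.

The two lemmas by which we prove (a) also shorten the proofs of the following
results of \cite{KKP}:
\begin{itemize}
\item[(b)] the map $J\mapsto\Gp(J)$ has measurable selections
(Theorem \ref{T2});
\item[(c)] along a suitable non-random sequence of volumes, the empirical
metastates and the empirical distributions converge almost surely, to a
metastate and to a random Gibbs measure respectively (Theorem \ref{T3}).
\end{itemize}

\section{Setup}

\subsection{General setting}

The model is that of \cite{KKP}, and we keep most of its notation. We write
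$x\sim y$ if $x,y\in\Zd$ and $|x-y|=1$, and let ${\sf E}$ be the set of such
unordered pairs $\langle x,y\rangle$. The notation $\Delta\Subset\Zd$ means that
$\Delta$ is finite and non-empty. An increasing sequence of such sets with union
$\Zd$ is called \emph{cofinal}. The configuration space $\Omega=\R^{\Zd}$
carries the product topology.

We fix exponents $q>1$ and $p=2q/(q-1)$, and a weight $w:\Zd\to(0,1]$ such that,
for some constant $w_0$,
\begin{equation}\label{w}
|w|:=\sum_x w(x)<\infty,\qquad w(x)\le w_0\,w(y)\quad\mbox{for } x\sim y.
\end{equation}
For $\sigma\in\Omega$ and $J\in\R^{\sf E}$, put
\[
\|\sigma\|_p^p=\sum_x w(x)|\sigma(x)|^p,\qquad
\|J\|_q^q=\sum_x w(x)\sum_{y\sim x}|J_{xy}|^q .
\]
Thus the edge $\langle x,y\rangle$ has weight $w(x)+w(y)$. Let $\Sp$ and $\Jq$
be the separable Banach spaces on which these norms are finite. A measure
$\mu\in\cP(\Omega)$ is \emph{tempered} if $\mu(\Sp)=1$.

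The relation between the exponents is used only through the inequality
\begin{equation}\label{young}
|tuv|\le|t|^q+|u|^p+|v|^p,\qquad t,u,v\in\R .
\end{equation}
Indeed, if $s$ is the right-hand side, then $|tuv|\le s^{1/q+2/p}=s$.

\subsection{The Gibbs fields}

The single-spin measures $\chi_x\in\cP(\R)$ are assumed to satisfy, for all
$\lambda>0$,
\begin{equation}\label{chi}
\begin{split}
C_+(\lambda)&:=\sup_x\int_\R e^{\lambda|u|^p}\chi_x(du)<\infty,\\
C_-(\lambda)&:=\inf_x\int_\R e^{-\lambda|u|^p}\chi_x(du)>0 .
\end{split}
\end{equation}
Let $\Delta\Subset\Zd$, $\sigma_\Delta\in\R^\Delta$ and $\xi\in\Omega$, and let
$\eta=\sigma_\Delta\times\xi_{\Delta^c}$ be the configuration equal to
$\sigma_\Delta$ on $\Delta$ and to $\xi$ elsewhere. The local energy is
\[
H_\Delta(\sigma_\Delta|J,\xi)=
-\sum_{\langle x,y\rangle:\ \{x,y\}\cap\Delta\ne\emptyset}J_{xy}\eta(x)\eta(y).
\]
Applying (\ref{young}) to each term, we get
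\begin{equation}\label{H}
|H_\Delta(\sigma_\Delta|J,\xi)|\le
\sum_{x\in\Delta}\big(2d|\sigma(x)|^p+b_x(J,\xi)\big),
\end{equation}
where
\[
b_x(J,\xi)=\sum_{y\sim x}\big(|J_{xy}|^q+|\xi(y)|^p\big).
\]
By (\ref{chi}) and (\ref{H}), we can define probability kernels on $\Omega$ by
\begin{equation}\label{pi}
\pi_\Delta(f|J,\xi)=\frac1{Z_\Delta(J,\xi)}\int_{\R^\Delta}
f(\sigma_\Delta\times\xi_{\Delta^c})\,e^{-H_\Delta(\sigma_\Delta|J,\xi)}
\prod_{x\in\Delta}\chi_x(d\sigma(x)),
\end{equation}
where $Z_\Delta(J,\xi)\in(0,\infty)$ is the value of the integral for $f=1$. The
subscript $\{x\}$ is shortened to $x$. A measure $\mu\in\cP(\Omega)$ satisfies
the \emph{DLR equation in $\Delta$} if
\begin{equation}\label{dlr}
\mu(f)=\int_\Omega\pi_\Delta(f|J,\eta)\,\mu(d\eta)
\end{equation}
for all $f\in\Cb(\Omega)$ or, equivalently, for all measurable $f\ge0$. Like
every Gibbs specification \cite{Ge}, the family (\ref{pi}) is \emph{consistent}:
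$\pi_\Lambda(\cdot|J,\xi)$ satisfies the DLR equation in each
$\Delta\subset\Lambda$.

\begin{definition}
For $J\in\Jq$, the set $\Gp(J)$ consists of the tempered measures that satisfy
(\ref{dlr}) for every $\Delta\Subset\Zd$.
\end{definition}

The disorder is described by an arbitrary $\nu\in\cP(\Jq)$. The next definition
is not needed for the main theorem.

\begin{definition}
A random Gibbs measure is a Borel map $\mu:\Jq\to\cP(\Omega)$ with
$\mu(J)\in\Gp(J)$ for $\nu$-almost all $J$. An Aizenman--Wehr metastate is a
Borel map $\mathfrak m:\Jq\to\cP(\cP(\Omega))$ such that
$\mathfrak m(J)(\Gp(J))=1$ for $\nu$-almost all $J$, and whose barycenter
$J\mapsto\int\mu\ \mathfrak m(J)(d\mu)$ is a random Gibbs measure.
\end{definition}

\section{The results}

\subsection{Theorems}

The main theorem is \cite[Theorem 3.1]{KKP}, here with new constants.

\begin{theorem}\label{T1}
Let $J\in\Jq$. Then $\Gp(J)$ is a non-empty compact subset of $\cP(\Omega)$, and
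for all $\lambda>0$ and $\mu\in\Gp(J)$,
\begin{equation}\label{main}
\int_\Omega\exp\big(\lambda\|\sigma\|_p^p\big)\mu(d\sigma)\le
\exp\big(\Upsilon_1(\lambda)+\Upsilon_2\|J\|_q^q\big),
\end{equation}
where
\[
\Upsilon_1(\lambda)=\log\frac{C_+(\lambda|w|+4dw_0+2d)}{C_-(2d)},
\qquad\Upsilon_2=\frac2{|w|}.
\]
\end{theorem}

The next statement contains Theorem 3.4 of \cite{KKP} and the density assertion
of Remark 3.5 there.

\begin{theorem}\label{T2}
There are Borel maps $\mu_k:\Jq\to\cP(\Omega)$, $k\in\mathbb N$, such that
$\{\mu_k(J):k\in\mathbb N\}$ is a dense subset of $\Gp(J)$ for every $J\in\Jq$.
\end{theorem}

The last one combines Theorems 3.6 and 3.7 of \cite{KKP}.

\begin{theorem}\label{T3}
Given $\xi\in\Sp$, there are a cofinal sequence $\{\Delta_n\}$ and an
Aizenman--Wehr metastate $\mathfrak m$ such that, for $\nu$-almost all $J$,
\[
\frac1N\sum_{n=1}^N\delta_{\pi_{\Delta_n}(\cdot|J,\xi)}\to\mathfrak m(J),
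\qquad
\frac1N\sum_{n=1}^N\pi_{\Delta_n}(\cdot|J,\xi)\to\int\mu\ \mathfrak m(J)(d\mu)
\]
weakly as $N\to\infty$.
\end{theorem}

\subsection{Comments}

We compare the proofs with those of \cite{KKP}. The results of that paper on the
pressure, which need further hypotheses on $\nu$, are not considered here.

\begin{itemize}
\item {\bf Theorem \ref{T1}.} In \cite{KKP}, the one-site bound (Lemma 5.1
there) carries an adjustable parameter and is followed by four steps. A multiple
H\"older inequality gives a linear system of inequalities for the logarithms of
the one-site exponential moments in a finite volume. The system is solved by a
weighted contraction estimate, which relies on these moments being finite. A
second H\"older inequality passes from single spins to $\|\sigma\|_p$. Finally,
truncation, Fatou's lemma and monotone convergence transfer the bound to
$\Gp(J)$.

We keep the one-site bound, without the parameter, and prove it in
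(\ref{one}). The four steps are replaced by the pointwise inequality
(\ref{key}). There the neighboring spins are absorbed before any integration. It
is therefore enough to know that $\|\sigma\|_p<\infty$ almost surely, which is
the definition of temperedness. The compactness argument that completes the
proof is the standard one, cf.\ \cite[Chapter 4]{Ge}.

The ingredients of the shortcut have precedents. Quotients of a function by its
image under a Markov kernel are familiar from the work of Donsker and Varadhan
\cite{DV}, and weighted sums of one-site Lyapunov functions appear in
\cite{AKRT,KP}. We have not seen them combined in the present way.

\item {\bf The constants.} In \cite{KKP}, the coefficient of $\|J\|_q^q$ depends
on $\lambda$. Ours can be made as small as desired: by Jensen's inequality,
(\ref{main}) at $t\lambda$ with $t\ge1$ gives (\ref{main}) at $\lambda$ with the
constants $\Upsilon_1(t\lambda)/t$ and $\Upsilon_2/t$. Jensen's inequality also
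gives $\mu(\|\sigma\|_p^p)\le\Upsilon_1(1)+\Upsilon_2\|J\|_q^q$, and hence
\cite[Corollary 3.2]{KKP}.

\item {\bf Theorems \ref{T2} and \ref{T3}.} The idea of using a selection
theorem and the Koml\'os theorem for this model is due to \cite{KKP}. For
metastates, see \cite{AW,Ne}. Joint continuity of the kernels takes the place of
the Lipschitz estimate \cite[Lemma 4.4]{KKP}. We do not construct or
disintegrate joint laws with the disorder, and $\nu$ need not be complete.
\end{itemize}

\section{The proof of the theorems}

Replacing $w$ by $w/|w|$ divides $\|\sigma\|_p^p$ and $\|J\|_q^q$ by $|w|$, and
leaves $w_0$, $\Sp$, $\Jq$ and $\Gp(J)$ unchanged. The estimate (\ref{main}) for
$w$ and $\lambda$ is the same as that for $w/|w|$ and $\lambda|w|$. Hence
\emph{we assume from now on that $|w|=1$}.

\subsection{The basic lemmas}

The two lemmas below are proved in Section \ref{S5}. The first covers Gibbs
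measures and finite-volume kernels at the same time.

\begin{lemma}[Integrability]\label{L1}
Let $J\in\Jq$, $\xi\in\Sp$, and let $\Lambda\subset\Zd$ be finite or infinite.
Let $\mu$ be a tempered measure that satisfies the DLR equation in $\{x\}$ for
each $x\in\Lambda$, and under which $\sigma=\xi$ on $\Lambda^c$ almost surely.
Then, for $\lambda>0$ and $a=\lambda+4dw_0$,
\[
\int_\Omega\exp\big(\lambda\|\sigma\|_p^p\big)\mu(d\sigma)\le
\exp\big(\Upsilon_1(\lambda)+2\|J\|_q^q+a\|\xi\|_p^p\big).
\]
\end{lemma}

By consistency, the lemma applies to $\mu=\pi_\Lambda(\cdot|J,\xi)$ for every
$\Lambda\Subset\Zd$.

\begin{lemma}[Continuity]\label{L2}
For $\Delta\Subset\Zd$ and $f\in\Cb(\Omega)$, the function
$(J,\xi)\mapsto\pi_\Delta(f|J,\xi)$ belongs to $\Cb(\Jq\times\Omega)$.
\end{lemma}

For $r>0$, consider the following sets of tempered measures:
\begin{align*}
\cM(r)&=\{\mu\in\cP(\Omega):\ \mu(e^{\|\sigma\|_p^p})\le r\},\\
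\cM_\Delta(J,r)&=\{\mu\in\cM(r):\ \mu\mbox{ satisfies (\ref{dlr}) in }\Delta\}.
\end{align*}

\begin{corollary}\label{C1}
The sets $\cM(r)$ and $\cM_\Delta(J,r)$ are compact.
\end{corollary}
{\it Proof:} The function $\|\cdot\|_p^p:\Omega\to[0,\infty]$ is the supremum of
its partial sums, so it is lower semicontinuous. Hence $\cM(r)$ is closed, by
the portmanteau theorem. Each ball $\{\|\sigma\|_p\le R\}$ is a closed subset of
a product of compact intervals, and so is compact in $\Omega$. Thus $\cM(r)$ is
tight by Markov's inequality, and compact by Prokhorov's theorem. By Lemma
\ref{L2}, both sides of (\ref{dlr}) are continuous in $\mu$ for
$f\in\Cb(\Omega)$, so $\cM_\Delta(J,r)$ is closed in $\cM(r)$. $\square$

\subsection{The proof of Theorem \ref{T1}}

The estimate (\ref{main}) is Lemma \ref{L1} with $\Lambda=\Zd$ and $\xi=0$. If
$r$ is its right-hand side for $\lambda=1$, it follows that
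\[
\Gp(J)=\bigcap_{\Delta\Subset\Zd}\cM_\Delta(J,r).
\]
The sets on the right are compact. Any finitely many of them, indexed by
$\Delta_1,\dots,\Delta_n$, have the common element $\pi_\Lambda(\cdot|J,0)$ with
$\Lambda=\Delta_1\cup\dots\cup\Delta_n$, by consistency and Lemma \ref{L1}.
Therefore the intersection is compact and non-empty. $\square$

\subsection{The proof of Theorem \ref{T2}}

We use the Kuratowski--Ryll-Nardzewski selection theorem in Castaing's form, see
\cite[Chapter III]{CV}.

\begin{proposition}\label{P1}
Let $G$ map a measurable space $T$ to the non-empty closed subsets of a Polish
space $Y$. Suppose that $\{t:G(t)\cap U\ne\emptyset\}$ is measurable for every
open $U\subset Y$. Then there are measurable maps $g_k:T\to Y$ such that $G(t)$
is the closure of $\{g_k(t):k\in\mathbb N\}$ for every $t$.
\end{proposition}

Every open subset of $\cP(\Omega)$ is a countable union of closed sets. By
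Theorem \ref{T1} and Proposition \ref{P1}, it thus suffices to show that
$\{J:\Gp(J)\cap A\ne\emptyset\}$ is closed when $A$ is closed. Let $J_n\to J$ in
$\Jq$ and $\rho_n\in\Gp(J_n)\cap A$. By (\ref{main}), all $\rho_n$ lie in one
set $\cM(r)$, so along a subsequence $\rho_n\to\rho\in\cM(r)\cap A$. Then
$\delta_{J_n}\otimes\rho_n\to\delta_J\otimes\rho$ in $\cP(\Jq\times\Omega)$. For
$f\in\Cb(\Omega)$ and $\Delta\Subset\Zd$, Lemma \ref{L2} gives
\[
\rho(f)=\lim_n\rho_n(f)=\lim_n\int_\Omega\pi_\Delta(f|J_n,\eta)\rho_n(d\eta)
=\int_\Omega\pi_\Delta(f|J,\eta)\rho(d\eta).
\]
Hence $\rho\in\Gp(J)\cap A$. $\square$

\subsection{The proof of Theorem \ref{T3}}

\begin{proposition}[Koml\'os \cite{Ko}]\label{P2}
Every bounded sequence in $L^1(\nu)$ has a subsequence such that the Ces\`aro
means of each further subsequence converge $\nu$-almost surely to one and the
same integrable function.
\end{proposition}

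Start with any cofinal sequence and put $\rho_n(J)=\pi_{\Delta_n}(\cdot|J,\xi)$.
These maps are continuous in $J$ by Lemma \ref{L2}. As $\cP(\Omega)$ is Polish,
there are countably many $g_i\in\Cb(\cP(\Omega))$ whose integrals separate the
elements of $\cP(\cP(\Omega))$. Apply Proposition \ref{P2} to
$\{g_i\circ\rho_n\}_n$ for $i=1,2,\dots$ in turn, pass to the diagonal
subsequence, and relabel. Set
\[
\mathfrak m_N(J)=\frac1N\sum_{n=1}^N\delta_{\rho_n(J)} .
\]
Finitely many terms do not affect a Ces\`aro limit. Hence
$\lim_N\mathfrak m_N(J)(g_i)$ exists for all $i$ and all $J$ in a Borel set $B$
with $\nu(B)=1$.

Fix $J\in B$. By Lemma \ref{L1}, all $\rho_n(J)$ lie in one compact set
$\cM(r)$, so the sequence $\mathfrak m_N(J)$ is relatively compact. Its
accumulation points agree on every $g_i$, so it has a limit $\mathfrak m(J)$.
For each $\Delta\Subset\Zd$, the closed set $\cM_\Delta(J,r)$ contains all but
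finitely many $\rho_n(J)$. By the portmanteau theorem it has
$\mathfrak m(J)$-measure one. Intersecting over the countably many $\Delta$
gives $\mathfrak m(J)(\Gp(J))=1$.

On $B$, the map $\mathfrak m$ is a pointwise limit of continuous maps, so it is
Borel. We extend it by a constant outside $B$. The barycenter map
$\cP(\cP(\Omega))\to\cP(\Omega)$ is continuous, because $\mu\mapsto\mu(f)$ is
bounded and continuous for $f\in\Cb(\Omega)$. This gives the second convergence
in the theorem and the measurability of its limit. For $J\in B$ that limit is in
$\Gp(J)$, since mixtures preserve both (\ref{dlr}) and temperedness. $\square$

\section{The proof of the basic lemmas}\label{S5}

{\it Proof of Lemma \ref{L1}:} Write $b_x(\sigma)=b_x(J,\sigma)$ and
\[
C=e^{\Upsilon_1(\lambda)}=\frac{C_+(a+2d)}{C_-(2d)}\ge1,\qquad
F_x(\sigma)=a\,\mathbb I_\Lambda(x)\,|\sigma(x)|^p-2b_x(\sigma),
\]
where $\mathbb I_\Lambda$ is the indicator of $\Lambda$. Let $x\in\Lambda$ and
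$\eta\in\Omega$. We use (\ref{H}) in the numerator and in the denominator of
(\ref{pi}). Since $b_x$ does not depend on the spin at $x$, this gives
\begin{equation}\label{one}
\pi_x(e^{F_x}|J,\eta)\le e^{-2b_x(\eta)}\,
\frac{\int_\R e^{(a+2d)|u|^p+b_x(\eta)}\chi_x(du)}
{\int_\R e^{-2d|u|^p-b_x(\eta)}\chi_x(du)}\le C .
\end{equation}
The DLR equation in $\{x\}$ now yields $\mu(e^{F_x})\le C$. The same bound holds
for $x\notin\Lambda$, because then $F_x\le0$.

Next, let $\sigma\in\Sp$ agree with $\xi$ on $\Lambda^c$, as is the case
$\mu$-almost surely. By (\ref{w}),
\[
\sum_x w(x)b_x(\sigma)=\|J\|_q^q+\sum_y|\sigma(y)|^p\sum_{x\sim y}w(x)
\le\|J\|_q^q+2dw_0\|\sigma\|_p^p<\infty .
\]
So the series $\sum_x w(x)F_x(\sigma)$ converges absolutely, and its sum is at
least
\[
a\big(\|\sigma\|_p^p-\|\xi\|_p^p\big)-2\|J\|_q^q-4dw_0\|\sigma\|_p^p .
\]
Recall that $a-4dw_0=\lambda$ and $\sum_x w(x)=1$. By the convexity of the
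exponential function,
\begin{equation}\label{key}
\exp\big(\lambda\|\sigma\|_p^p-2\|J\|_q^q-a\|\xi\|_p^p\big)
\le\sum_x w(x)\,e^{F_x(\sigma)} .
\end{equation}
The $\mu$-integral of the right-hand side is $\sum_x w(x)\mu(e^{F_x})\le C$,
which proves the lemma. $\square$

\vskip.2cm\noindent
{\it Proof of Lemma \ref{L2}:} The function is bounded by $\sup|f|$. Let
$(J_n,\xi_n)\to(J,\xi)$ in $\Jq\times\Omega$. Then every coordinate converges.
So the integrands in (\ref{pi}) converge pointwise, and $b_x(J_n,\xi_n)$ stays
bounded for each $x\in\Delta$. By (\ref{H}), the integrands are dominated by a
constant multiple of $\exp(2d\sum_{x\in\Delta}|\sigma(x)|^p)$, which is
integrable by (\ref{chi}). Dominated convergence therefore applies both to the
integral in (\ref{pi}) and to $Z_\Delta$, whose limit $Z_\Delta(J,\xi)$ is
positive. $\square$

\begin{thebibliography}{99}

\bibitem{AW} M. Aizenman and J. Wehr, Rounding effects of quenched randomness on
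first-order phase transitions, {\it Comm. Math. Phys.} {\bf 130} (1990),
489--528.

\bibitem{AKRT} S. Albeverio, Yu. Kondratiev, M. R\"ockner and T. V. Tsikalenko,
A priori estimates for symmetrizing measures and their applications to Gibbs
states, {\it J. Funct. Anal.} {\bf 171} (2000), 366--400.

\bibitem{BH} J. Bellissard and R. H{\o}egh-Krohn, Compactness and the maximal
Gibbs state for random Gibbs fields on a lattice, {\it Comm. Math. Phys.}
{\bf 84} (1982), 297--327.

\bibitem{CV} C. Castaing and M. Valadier, {\it Convex Analysis and Measurable
Multifunctions}, Lecture Notes in Math. 580, Springer, 1977.

\bibitem{DKKP} A. Daletskii, Yu. Kondratiev, Yu. Kozitsky and T. Pasurek, Gibbs
states on random configurations, arXiv:1307.4718.

\bibitem{Do} R. L. Dobrushin, Prescribing a system of random variables by
conditional distributions, {\it Theory Probab. Appl.} {\bf 15} (1970), 458--486.

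\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, Asymptotic evaluation of
certain Markov process expectations for large time, III, {\it Comm. Pure Appl.
Math.} {\bf 29} (1976), 389--461.

\bibitem{Ge} H.-O. Georgii, {\it Gibbs Measures and Phase Transitions},
de Gruyter, 1988.

\bibitem{Ko} J. Koml\'os, A generalization of a problem of Steinhaus, {\it Acta
Math. Acad. Sci. Hungar.} {\bf 18} (1967), 217--229.

\bibitem{KKP} Yu. Kondratiev, Yu. Kozitsky and T. Pasurek, Gibbs measures of
disordered lattice systems with unbounded spins, arXiv:1008.2686.

\bibitem{KKP1} Yu. Kondratiev, Yu. Kozitsky and T. Pasurek, Gibbs random fields
with unbounded spins on unbounded degree graphs, arXiv:0904.3207.

\bibitem{KP} Yu. Kozitsky and T. Pasurek, Euclidean Gibbs states of interacting
quantum anharmonic oscillators, {\it J. Stat. Phys.} {\bf 127} (2007),
985--1047.

\bibitem{LeP} J. L. Lebowitz and E. Presutti, Statistical mechanics of systems
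of unbounded spins, {\it Comm. Math. Phys.} {\bf 50} (1976), 195--218.

\bibitem{Ne} C. M. Newman, {\it Topics in Disordered Systems}, Birkh\"auser,
1997.

\bibitem{PV} C. Panagiotis and W. Veitch, Regularity of Gibbs measures for
unbounded spin systems on general graphs, arXiv:2603.26319.

\bibitem{P} T. Pasurek, {\it Theory of Gibbs Measures with Unbounded Spins:
Probabilistic and Analytical Aspects}, Habilitation thesis, Universit\"at
Bielefeld, 2007.

\bibitem{Ru} D. Ruelle, Probability estimates for continuous spin systems,
{\it Comm. Math. Phys.} {\bf 50} (1976), 189--194.

\end{thebibliography}

\end{document}
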